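# A short proof of the Hubbard–Oberste-Vorth theorem on Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubbard and Oberste-Vorth proved that, for a complex Hénon map close to a hyperbolic polynomial $p$, the Julia sets $J_-$ and $J_+$ are a projective and an inductive limit built from $p$. We give a short proof of the whole theorem, in every degree and with no connectivity assumption. One application of the inverse function theorem gives a change of variables on sequences that turns the Hénon recurrence into the recurrence of $p$. This yields the model of $J_-$ and the product structure of $J_+$. An explicit twist and the contraction principle then yield the model of $J_+$.

## 1. Introduction

### The theorem

Let $p$ be a polynomial of degree $d\ge2$ with Julia set $J_p$. Assume that $p$ is *hyperbolic*: every critical orbit converges to an attracting cycle or to $\infty$. For $a\neq0$ let
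$$H(x,y)=(p(x)-ay,\;x).$$
Let $K_\pm$ be the set of points whose orbit is bounded as $n\to\pm\infty$. Put $J_\pm=\partial K_\pm$ and $J=J_+\cap J_-$.

The *projective limit* $\hat{\mathbb C}_p$ is the space of sequences $(z_n)_{n\in\mathbb Z}$ with $z_{n+1}=p(z_n)$. It carries the product topology and the shift $\hat p$. The sequences lying in $J_p$ form the subset $\hat J_p$.

For the inductive limit, take a disc $D=\{|y|<R\}$ containing $J_p$ and a number $\alpha\ne0$. On $J_p\times\mathbb C$ define
$$f(\zeta,y)=(p(\zeta),f_\zeta(y)),\qquad f_\zeta(y)=\zeta+\frac{\alpha y}{p'(\zeta)}.$$
Call $(D,\alpha)$ *admissible* if $f$ maps $J_p\times\overline D$ injectively into $J_p\times D$. Since $p'\ne0$ on $J_p$, the pairs $\zeta\neq\zeta'$ in $J_p$ with $p(\zeta)=p(\zeta')$ form a compact set. So for every $D$, all sufficiently small $\alpha\neq0$ are admissible.

The *inductive limit* $\check{\mathbb C}_p$ is the quotient of $(J_p\times D)\times\mathbb N$ by $(w,n)\sim(f(w),n+1)$, with the map $\check p[w,n]=[f(w),n]$. We identify $J_p\times D$ with level $0$. Admissibility forces $\max_{J_p}|\alpha/p'|<1$. So for $z\in\hat J_p$ the nested discs $f^n(\{z_{-n}\}\times D)$ meet in a single point, denoted $\psi(z)$.

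**Theorem** ([HO, Theorem 1.4]). *There is $A=A(p)>0$ such that, for $0<|a|<A$ and every admissible $(D,\alpha)$, there are homeomorphisms*
$$\Phi_-:\hat{\mathbb C}_p\to J_-,\qquad \Phi_+:\check{\mathbb C}_p\to J_+$$
*with $\Phi_-\circ\hat p=H\circ\Phi_-$, $\ \Phi_+\circ\check p=H\circ\Phi_+$, and $\Phi_-=\Phi_+\circ\psi$ on $\hat J_p$.*

We also recover two companion results of [HO]: $\Phi_-(\hat J_p)=J$, and the inductive limit does not depend on $(D,\alpha)$.

### Earlier proofs

The original proof takes about 25 pages [HO, §§2–6]. It first develops telescopes and crossed mappings. For $J_-$ it builds a semiconjugacy by integrating a vector field on a real blow-up, and checks continuity separately at the Julia set and at the attracting cycles. For $J_+$ it finds a section of a bundle of spaces of homeomorphisms, using Hamstrom's theorem on the homeomorphism groups of surfaces.

The later proofs that I know each treat part of the statement.

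- Radu and Tanase [RT1] treat $J$ and $J_+$ when $J_p$ is connected, by a graph transform over the Carathéodory loop. They use results of Bedford and Smillie and lemmas from [RT2].
- Ishii and Smillie [IS] obtain the conjugacy on $J$ by homotopy shadowing, with explicit parameter ranges in examples.
- Berger and Rovella [BR], and Berger and Kocsard [BK], prove general stability theorems for inverse limits of endomorphisms of compact manifolds. These give statements of the type needed for $J_-$, by way of laminations or invariant plane fields. They do not concern the inductive limit.

### What is new

The contribution is the proof, which rests on two simplifications.

1. **We conjugate the recurrences themselves, on a uniform neighbourhood of the orbits** (Proposition 2). This amounts to a polynomial equation in a Banach algebra, whose linear part is solved using a two-term formula. Because we work on a neighbourhood, surjectivity follows from the contraction principle. The Julia set, the attracting cycles and the orbits between them are handled together, and the same proposition serves for both $J_-$ and $J_+$.
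2. **An explicit formula replaces Hamstrom's theorem** (Lemma 4).

No cone fields, invariant splittings, stable manifold theory or surface topology are needed.

Solving a conjugacy equation by an implicit function argument is Moser's method [Mo]. Using a right inverse, and getting injectivity from a Lipschitz bound in the supremum distance between orbits, are ideas of Robbin [Ro], adapted to inverse limits in [BK]. The fixed point in Lemma 4 is a form of the classical fundamental domain argument, which [HO] also uses. The escape and volume estimates in §2 are standard; see [FM].

Beyond basic analysis, we use only the inverse function theorem in Banach spaces and two textbook facts about hyperbolic polynomials (see [Mi, Theorem 19.1]):

- **(F1)** For some $m\ge1$ we have $|(p^m)'|>4$ on $J_p$.
- **(F2)** Every orbit outside $J_p$ converges to $\infty$ or to one of the finitely many attracting cycles.

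Until the last paragraph of §6, an admissible pair $(D,\alpha)$ is fixed. The meaning of "small $a$" and the constants in $O(\cdot)$ depend only on $p$, $D$ and $\alpha$.

## 2. Orbits as sequences

We use *two-sided* complex sequences, indexed by $\mathbb Z$, and *one-sided* ones, indexed by $n\ge-1$. The shift is $(\sigma x)_n=x_{n+1}$. **Continuity always refers to the product topology. Distances and Lipschitz constants always refer to** $\|x-x'\|=\sup_n|x_n-x'_n|$. Pairs at infinite distance impose no Lipschitz condition.

For $|a|<1$, including $a=0$, put
$$E_a(x)_n=x_{n+1}-p(x_n)+ax_{n-1}.$$
Call $x$ an *$a$-orbit* if $E_a(x)=0$. For $a\ne0$ this says that $H^n(x_0,x_{-1})=(x_n,x_{n-1})$.

### Escape

Fix $r\ge\max(R,5)$ such that $|p(w)|\ge3|w|$ for $|w|\ge r$. If an $a$-orbit has $|x_n|>r$, then $3|x_n|\le|x_{n-1}|+|x_{n+1}|$. So if one neighbour of $x_n$ is no larger than $x_n$ in modulus, the other is at least twice as large, and the orbit keeps doubling in that direction. It follows that for a two-sided $a$-orbit,
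$$x\text{ is bounded as }n\to\pm\infty\iff |x_n|\le\max\bigl(r,\tfrac12|x_{n\mp1}|\bigr)\ \text{ for all }n. \tag{1}$$
In particular, in a direction in which it is bounded, an orbit enters $\{|w|\le r\}$ and then stays there.

By (1), $K_\pm$ is closed. Also, $B=K_-\cap\{|x|\le r\}$ is compact, $H^{-1}(B)\subset B$, and $K_-=\bigcup_n H^n(B)$. Since $H^{-1}$ multiplies volume by $|a|^{-2}>1$, the set $B$ has volume zero. Hence $K_-$ has no interior, and $J_-=K_-$.

Let $X_a$ be the space of two-sided $a$-orbits that are bounded as $n\to-\infty$. For $a\neq0$, the map $x\mapsto(x_0,x_{-1})$ is a homeomorphism $X_a\to J_-$ conjugating $\sigma$ to $H$. Backward orbits of $p$ are bounded, so $X_0=\hat{\mathbb C}_p$.

### Hyperbolicity

Fix a Lipschitz function $\eta:\mathbb C\to[0,1]$ equal to $1$ for $|w|\le2r$ and to $0$ for $|w|\ge3r$. For an integer $N$ chosen below, put
$$Q_n(x)=\prod_{j=n}^{n+N-1}\eta(x_j)\,p'(x_j).$$
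Define
$$
\begin{aligned}
\Omega_-&=\{x\text{ two-sided}:\ \text{for every }n,\ |Q_n(x)|\ge3\text{ or }|Q_{n+N}(x)|\le\tfrac13\},\\
\Omega_+&=\{x\text{ one-sided}:\ |Q_n(x)|\ge3\text{ for every }n\ge0\},\\
Z_-&=X_0,\\
Z_+&=\{(y,\zeta,p(\zeta),p^2(\zeta),\dots):\ y\in\overline D,\ \zeta\in J_p\}.
\end{aligned}
$$
In $Z_+$, the entry $y$ has index $-1$.

**Lemma 1.** *There are $N\geq1$ and $0<\varepsilon<\min(1,\operatorname{dist}(J_p,\partial D))$ such that, for small $a\ne0$:*

- *(a) Every sequence within $\varepsilon$ of an element of $Z_\pm$ lies in $\Omega_\pm$.*
- *(b) An orbit $(p^n(w))_{n\ge0}$ that stays within $\varepsilon$ of an element of $\Omega_+$ lies in $J_p$. Two forward orbits in $J_p$ that stay within $2\varepsilon$ of each other are equal.*
- *(c) $X_a\subset\Omega_-$.*
- *(d) If $x$ is the one-sided $a$-orbit of a point of $J_+$ and $|x_{-1}|\le r$, then $x\in\Omega_+$ and $x_n\in D$ for all $n\ge0$.*

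*Proof.* Choose a compact neighbourhood $T_0$ of the finite attracting cycles, contained in their basins, with $p(T_0)\subset\operatorname{int}T_0$. It is empty if there are no such cycles. Put $T=T_0\cup\{|w|\ge r\}$, so that $p(T)\subset\operatorname{int}T$.

By (F2), the compact sets $\mathbb C\setminus p^{-k}(\operatorname{int}T)$ decrease to $J_p$. So by (F1) we can fix $k$ such that $V=\mathbb C\setminus p^{-k}(T)$ satisfies
$$J_p\subset V\subset D\cap\{|(p^m)'|>4\},\qquad p^{-1}(V)\subset V.$$

The products $\prod_{j=0}^{n-1}(\eta p')(p^j(w))$ tend to $0$ uniformly for $w\notin V$. Indeed, $\eta p'$ is bounded, and either $p^k(w)$ lies in $T_0$, where $(p^n)'\to0$ uniformly, or $|p^{k+1}(w)|\ge3r$ and a factor vanishes. So if $N$ is a large multiple of $m$, every forward orbit $z$ of $p$ satisfies
$$z_N\in V\ \Rightarrow\ |Q_0(z)|\ge4,\qquad\quad z_N\notin V\ \Rightarrow\ |Q_N(z)|\le\tfrac14. \tag{2}$$

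The function $Q_0$ is Lipschitz. Take $\varepsilon$ so small that moving a sequence by at most $\varepsilon$ changes $Q_0$ by at most $1/12$. Then (2) gives (a).

An orbit as in the first part of (b) has $|Q_n|>1/4$ for all $n\ge0$. By (2) it lies in $V$ from time $N$ on, so it never enters $T$ and lies in $J_p$. For the second part, use (F1) to decrease $\varepsilon$ so that $|p^m(\zeta)-p^m(\zeta')|\ge2|\zeta-\zeta'|$ whenever $\zeta,\zeta'\in J_p$ are within $2\varepsilon$.

For (c) and (d), note that for fixed $j\ge0$ we have $x_j=p^j(x_0)+O(a)$, uniformly over $a$-orbits with $|x_{-1}|,|x_0|\le3r$. By (1), the hypotheses of (c) and (d) are preserved by the shift, so it suffices to check the conclusions at $n=0$.

(c) If $|x_0|\ge3r$, then $|x_N|\ge3r$ by (1), so $Q_N(x)=0$. Otherwise $|x_{-1}|\le3r$ by (1). Then $x_0,\dots,x_{2N}$ are within $\varepsilon$ of the $p$-orbit of $x_0$, and (2) applies.

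(d) By (1), all $|x_n|\le r$. Suppose that $x_0$ lies in the compact set $C=\{|w|\le r:\ p^N(w)\notin V\}$. For $\ell=N+k+1$, the set $p^\ell(C)$ is a compact subset of $\operatorname{int}T$. So for small $a$ we have $x_\ell\in\operatorname{int}T$, and hence $x_\ell\in\operatorname{int}T_0$. But for small $a$ the bounded open set $\operatorname{int}T_0\times\{|y|<2r\}$ is mapped into itself by $H$, so it lies in $\operatorname{int}K_+$. This contradicts $(x_\ell,x_{\ell-1})\in J_+$.

Therefore $p^N(x_0)\in V$, and so $x_0\in V\subset D$. Since $x_0,\dots,x_N$ are within $\varepsilon$ of the $p$-orbit of $x_0$, (2) gives $|Q_0(x)|\ge3$. ∎

## 3. Straightening the recurrence

Write $x\approx x'$ if, for each $n$, either $x_n=x'_n$ or both entries have modulus at least $3r$.

Let $(\Omega,Z)$ be either $(\Omega_-,Z_-)$ or $(\Omega_+,Z_+)$. A function $u:\Omega\to\mathbb C$ defines a map on $\Omega$ by
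$$\Theta(x)=x+U(x),\qquad U(x)_n=u(\sigma^nx).$$
In the one-sided case this formula is used for $n\ge0$, and we set $U(x)_{-1}=0$.

**Proposition 2.** *For small $a$ there is a continuous $u:\Omega\to\mathbb C$ such that:*

- *(i) $\sup|u|=O(a)$ and $\operatorname{Lip}u=O(a)$. In particular, $\sup|u|<\varepsilon$. Also $U(x)=U(x')$ whenever $x\approx x'$.*
- *(ii) $E_0(\Theta x)_n=E_a(x)_n$ whenever $|x_{n-1}|,|x_n|\le2r$.*
- *(iii) $\Theta$ is injective and its image contains $Z$. On $Z$, the inverse is continuous and $2$-Lipschitz.*

*Proof.* Let $\mathcal A$ consist of the bounded, continuous, Lipschitz functions $u:\Omega\to\mathbb C$ such that $u(x)=u(x')$ whenever $x\approx x'$. For every $\delta>0$, it is a Banach algebra under
$$\|u\|_{\mathcal A}=\sup|u|+\delta\operatorname{Lip}u.$$
It contains $x\mapsto\eta(x_n)q(x_n)$ for every polynomial $q$, and it is closed under postcomposition with Lipschitz maps of $\mathbb C$. The operator $Su=u\circ\sigma$ is an algebra homomorphism of norm $1$. In the two-sided case it is an invertible isometry.

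Consider the following equation in $\mathcal A$:
$$F(u):=Su-\eta(x_0)\bigl(p(x_0+u)-p(x_0)\bigr)=a\,\eta(x_{-1})\,x_{-1}. \tag{3}$$
By Taylor's formula, $F(u)=Su-\sum_{j=1}^dP_ju^j$, where $P_j=\eta(x_0)p^{(j)}(x_0)/j!\in\mathcal A$. Thus $F$ is a smooth map of $\mathcal A$, independent of $a$, with $F(0)=0$. Its derivative at $0$ is $S-P$, where $P=P_1$ acts by multiplication.

*Step 1: $S-P$ has a bounded right inverse.* Put $Q=Q_0=P\cdot SP\cdots S^{N-1}P$, and define elements of $\mathcal A$ by
$$\beta=\frac{\overline Q}{\max(9,|Q|^2)},\qquad \chi=1-\beta Q,\qquad \gamma=\chi\cdot S^NQ.$$
We have $|\beta|\le1/3$ and $0\le\chi\le1$, and $\chi=0$ wherever $|Q|\ge3$. So the definition of $\Omega$ gives $|\gamma|\le1/3$. Fix $\delta$ so small that $\|\beta\|_{\mathcal A}<1/2$ and $\|\gamma\|_{\mathcal A}<1/2$.

In the one-sided case, $\beta=1/Q$, so $P$ is invertible in $\mathcal A$. Put $Mu=P^{-1}Su$. Then $S-P=-P(I-M)$. Since $M^N=\beta S^N$ has norm less than $1$, the operator $I-M^N$ is invertible.

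In the two-sided case, put $Mu=S^{-1}(Pu)$. Then $S-P=S(I-M)$ and $I-M^N=S^{-N}(S^N-Q)$. For every $e\in\mathcal A$,
$$(S^N-Q)\bigl(S^{-N}(\chi e)-\beta e\bigr)=e-S^N(\beta e)-S^{-N}(\gamma e).$$
As an operator in $e$, the right side differs from the identity by less than $1$ in norm, so it is invertible. Hence $I-M^N$ has a bounded right inverse.

In both cases, the identity $I-M^N=(I-M)(I+M+\dots+M^{N-1})$ now gives a bounded right inverse $G$ of $S-P$.

*Step 2: solving (3).* The map $F\circ G$ fixes $0$ and has derivative $I$ there. By the inverse function theorem, for small $a$ equation (3) has a solution with $\|u\|_{\mathcal A}=O(a)$. This proves (i).

Put $z=\Theta x$, and suppose that $|x_{n-1}|,|x_n|\le2r$. Evaluating (3) at $\sigma^nx$ gives
$$(z_{n+1}-x_{n+1})-\bigl(p(z_n)-p(x_n)\bigr)=ax_{n-1},$$
which is (ii).

*Step 3: inverting $\Theta$.* For small $a$, the map $U$ is bounded by $\varepsilon$ and is $\frac12$-Lipschitz. Hence $\|\Theta x-\Theta x'\|\ge\frac12\|x-x'\|$.

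For $z\in Z$, the closed $\varepsilon$-ball about $z$ lies in $\Omega$ by Lemma 1(a). The map $x\mapsto z-U(x)$ is a contraction of this ball into itself, and its fixed point is $\Theta^{-1}z$. The iterates starting from $x=z$ are continuous in $z$ and converge uniformly in $z$. So $\Theta^{-1}$ is continuous on $Z$. ∎

## 4. The projective limit

In this section $\Theta$ is the two-sided map, which commutes with $\sigma$. By (ii) it matches $a$-orbits with $0$-orbits until they escape. It remains only to correct the escaping tails.

Say that two sequences have *the same past* if they agree for all sufficiently negative $n$. Two elements of $X_a$ with the same past are equal, and likewise in $X_0$.

Consider either of the two situations
$$v\in X_a,\ \ w=\Theta v,\qquad\text{or}\qquad v\in X_0,\ \ w=\Theta^{-1}v.$$
These make sense by Lemma 1(c) and (iii). Let $\nu\in\mathbb Z\cup\{+\infty\}$ be the first index with $|v_\nu|>2r-1$. For $n<\nu$ we have $|v_n|,|w_n|\le2r$. So by (ii), $w$ satisfies the other recurrence at every $n<\nu$: that is, $E_0(w)_n=0$ in the first situation and $E_a(w)_n=0$ in the second.

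Define $w^*$ by keeping $w_n$ for $n\le\nu$ and continuing by that recurrence. The assignment $v\mapsto w^*$ gives maps
$$\Psi:X_a\to X_0,\qquad\Phi:X_0\to X_a,$$
both commuting with $\sigma$. If $\nu$ is finite, then $|v_\nu|,|w^*_\nu|>2r-2$. So (1) gives
$$|v_n|,\ |w_n^*|>4r-4\ge3r+1\qquad\text{for }n>\nu. \tag{4}$$

*Both maps are continuous.* Given $v$, choose $n$ with $|v_n|\le r$. By (1), $\nu>n$ throughout a neighbourhood of $v$. There, $w^*_j=w_j$ for $j\le n$, and the later entries of $w^*$ are polynomials in $w_{n-1}$ and $w_n$. Finally, $w$ is continuous in $v$.

*$\Psi\Phi$ is the identity.* Let $z\in X_0$. By (4), $\Phi z\approx\Theta^{-1}z$, so $U(\Phi z)=U(\Theta^{-1}z)$. Thus $\Theta\Phi z$ has the same past as $z$, and so $\Psi\Phi z=z$.

*$\Phi\Psi$ is the identity.* Let $x\in X_a$ and put $x'=\Psi x-U(x)$. Then $x'\in\Omega_-$ by Lemma 1(a). It agrees with $x$ for $n\le\nu$, so $x'\approx x$ by (4). Hence $\Theta x'=x'+U(x)=\Psi x$. Thus $\Theta^{-1}\Psi x=x'$ has the same past as $x$, and so $\Phi\Psi x=x$.

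Therefore
$$\Phi_-(z)=\bigl((\Phi z)_0,(\Phi z)_{-1}\bigr)$$
is a homeomorphism $\hat{\mathbb C}_p\to J_-$ conjugating $\hat p$ to $H$.

## 5. The inductive limit

In this section $\Theta$ is the one-sided map. Put $Y=J_p\times\overline D$. For $(\zeta,y)\in Y$, let
$$x=\Theta^{-1}(y,\zeta,p(\zeta),\dots),\qquad g_\zeta(y)=x_0=\zeta-u(x).$$
By (ii), $x$ is the one-sided $a$-orbit of the point $\Gamma(\zeta,y):=(g_\zeta(y),y)$. By (i) and (iii), $\Gamma$ is continuous and
$$g_\zeta(y)=\zeta+O(a),\qquad \operatorname{Lip}g_\zeta=O(a). \tag{5}$$

This orbit is the only one that starts at height $y$ and shadows $\zeta$. Precisely, for any one-sided $a$-orbit $x$ with $x_{-1}\in\overline D$ and any $\zeta\in J_p$,
$$|x_n-p^n(\zeta)|\le\varepsilon\ \text{ for all }n\ge0\quad\Longrightarrow\quad x_0=g_\zeta(x_{-1}). \tag{6}$$
Indeed, $x\in\Omega_+$ by Lemma 1(a). By (ii), $((\Theta x)_n)_{n\ge0}$ is an orbit of $p$, and by Lemma 1(b) it is the orbit of $\zeta$.

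Define $g:Y\to J_p\times D$ by $g(\zeta,y)=(p(\zeta),g_\zeta(y))$.

**Lemma 3.** *$\Gamma$ is a homeomorphism from $Y$ onto $J_+\cap\{|y|\le R\}$, and $H\circ\Gamma=\Gamma\circ g$.*

*Proof.* Applying (6) to the shift of the orbit of $\Gamma(\zeta,y)$ gives $H\Gamma=\Gamma g$. A point determines its orbit $x$, and hence $\Theta x$, so $\Gamma$ is injective. As $Y$ is compact, it remains to identify the image.

Let $x$ be the orbit of a point of $J_+\cap\{|y|\le R\}$. Then $x\in\Omega_+$ by Lemma 1(d), and $\Theta x\in Z_+$ by (ii) and Lemma 1(b). So the point lies in $\Gamma(Y)$.

Conversely, $\Gamma(\zeta,y)$ lies in $K_+$. Suppose that it is an interior point. The entries $x_n(t)$, $n\ge0$, of the orbit of $(t,y)$ are polynomials in $t$. By (1), they are bounded by $r$ on a disc about $g_\zeta(y)$, so they are equicontinuous by Cauchy's estimate. Since $\sup|u|<\varepsilon$, the hypothesis of (6) then holds for all $t$ near $g_\zeta(y)$. So all these $t$ equal $g_\zeta(y)$, which is absurd. ∎

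**Lemma 4.** *For small $a\neq0$ there is a homeomorphism $\phi$ of $Y$ that preserves each fibre $\{\zeta\}\times\overline D$, is the identity on $J_p\times\partial D$, and satisfies $\phi\circ f=g\circ\phi$.*

*Proof. Step 1: comparing $g$ with $f$.* Put $\mu=a/\alpha$, and assume $|\mu|<1$. Write
$$f_\zeta^{-1}(g_\zeta(y))=\mu y+\rho_\zeta(y),\qquad \rho_\zeta(y)=\frac{p'(\zeta)\,(g_\zeta(y)-\zeta)-ay}{\alpha}.$$
We claim that
$$\sup|\rho_\zeta|=O(a),\qquad\operatorname{Lip}\rho_\zeta=O(a^2). \tag{7}$$
The first bound follows from (5). For the second, the identity $H\Gamma=\Gamma g$ says that
$$p(g_\zeta(y))-ay=g_{p(\zeta)}(g_\zeta(y)).$$
Subtract the same identity at $y'$, and put $\Delta=g_\zeta(y)-g_\zeta(y')$. By (5), the difference of the values of $p$ is $(p'(\zeta)+O(a))\Delta$, and the difference of the right sides is $O(a)|\Delta|$. Hence
$$p'(\zeta)\Delta-a(y-y')=O(a)|\Delta|=O(a^2)|y-y'|,$$
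which proves (7).

*Step 2: extending $f_\zeta^{-1}g_\zeta$.* By compactness, there is a slightly larger concentric disc $D'\supset\overline D$ such that $f$ still maps $Y'=J_p\times\overline{D'}$ injectively into $J_p\times D$. Let $\theta(y)$ be a nonincreasing Lipschitz function of $|y|$, equal to $1$ on $\overline D$ and to $0$ off $D'$. Let $\pi:\mathbb C\to\overline D$ be the nearest point retraction. Choose a value of $\log\mu$ and set
$$\tau(y)=y\,e^{\theta(y)\log\mu},\qquad s_\zeta(w)=\theta(w)\,\rho_\zeta\bigl(\pi(w/\mu)\bigr),\qquad \kappa_\zeta=(\mathrm{id}+s_\zeta)\circ\tau.$$

The twist $\tau$ is a homeomorphism of $\mathbb C$, because it is linear on each circle about $0$ and $|\tau(y)|=|y|\,|\mu|^{\theta(y)}$ is strictly increasing in $|y|$. By (7),
$$\operatorname{Lip}s_\zeta=O(a)+O(a^2)/|\mu|=O(a).$$
So for small $a$, the map $\mathrm{id}+s_\zeta$ is a bijection of $\mathbb C$ by the contraction principle. Both maps are the identity off $D'$.

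Hence $\kappa(\zeta,y)=(\zeta,\kappa_\zeta(y))$ is a continuous bijection of the compact set $Y'$, and so a homeomorphism. It is the identity on $J_p\times\partial D'$. For $y\in\overline D$ we have $\kappa_\zeta(y)=\mu y+\rho_\zeta(y)$, so
$$g=f\circ\kappa\quad\text{on }Y.$$

*Step 3: a fixed point.* Let $\mathcal G$ be the group of homeomorphisms of $J_p\times\mathbb C$ that preserve each fibre and are the identity off $J_p\times D$. It is complete for the metric
$$\sup|\phi_1-\phi_2|+\sup|\phi_1^{-1}-\phi_2^{-1}|.$$
Write $f^{-1}$ for the inverse of $f|_{Y'}$. For $\phi\in\mathcal G$ define
$$\mathcal T\phi=\begin{cases}f\circ\kappa\circ\phi\circ f^{-1}&\text{on }f(Y'),\\ \mathrm{id}&\text{elsewhere.}\end{cases}$$
The first line is a homeomorphism of the compact set $f(Y')$ that fixes every point outside $f(J_p\times D')$. The latter set is open in $J_p\times\mathbb C$, because $f$ is a local homeomorphism. Hence $\mathcal T\phi\in\mathcal G$.

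Off $f(Y)$, the map $\mathcal T\phi$ does not depend on $\phi$. On $f(Y)$ it equals $g\phi f^{-1}$ and has image $g(Y)$. Consequently its inverse does not depend on $\phi$ off $g(Y)$, and equals $f\phi^{-1}g^{-1}$ on $g(Y)$.

All the maps $f_\zeta$ and $g_\zeta$ contract $\overline D$ by a common factor less than $1$. So $\mathcal T$ is a contraction of $\mathcal G$. Its fixed point satisfies $\phi f=g\phi$ on $Y$. ∎

By Lemmas 3 and 4, $h=\Gamma\circ\phi$ is a homeomorphism from $J_p\times D$ onto the relatively open subset $J_+\cap\{|y|<R\}$ of $J_+$, and $hf=Hh$. Therefore
$$\Phi_+[w,n]=H^{-n}(h(w))$$
is a well-defined map $\check{\mathbb C}_p\to J_+$ with $\Phi_+\check p=H\Phi_+$.

This map is continuous and open, because it is so on each level. It is injective, because any two classes have representatives on a common level. It is surjective, because every orbit in $J_+$ eventually has $|y|\le r$ by (1), and then has $|y|<R$ by Lemma 1(d). So $\Phi_+$ is a homeomorphism.

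## 6. End of the proof

**Compatibility.** Let $z\in\hat J_p$, and let $x$ be any two-sided $a$-orbit with $\|x-z\|\le\varepsilon$. Its entries lie in $D$, and (6) gives $x_n=g_{z_n}(x_{n-1})$ for all $n$. So the points $(z_n,x_{n-1})$ form a two-sided orbit of $g$. Their images under $\phi^{-1}$ form a two-sided orbit of $f$ in $J_p\times D$ lying over $z$. By the definition of $\psi$, its term of index $0$ is $\psi(z)$. Hence
$$\Phi_+(\psi(z))=\Gamma(z_0,x_{-1})=(x_0,x_{-1}). \tag{8}$$
For $z\in\hat J_p$ the index $\nu$ of §4 is infinite, so $\|\Phi z-z\|=O(a)$. Taking $x=\Phi z$ in (8) gives $\Phi_+\circ\psi=\Phi_-$ on $\hat J_p$.

**The set $J$.** Compatibility gives $\Phi_-(\hat J_p)\subset J$. Conversely, the orbit $x$ of a point of $J$ has all $|x_n|\le r$ by (1). So $\nu$ is infinite and $\|\Psi x-x\|<\varepsilon$. Lemma 1(d) and (b) then give $\Psi x\in\hat J_p$. Thus $\Phi_-(\hat J_p)=J$.

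**Independence of $(D,\alpha)$.** So far, the bound on $|a|$ may depend on the admissible pair. Take two pairs, labelled $1$ and $2$, and one value of $a$ small enough for both. Then
$$\Lambda=(\Phi_+^{1})^{-1}\circ\Phi_+^{2}$$
is a conjugacy between the two inductive limits. If this value of $a$ is small enough, the same orbit $x$ can be used in (8) for both pairs, so $\Lambda\circ\psi^2=\psi^1$. Composing with this fixed map $\Lambda$ transfers the theorem from pair $1$ to pair $2$, for every $a$ for which it holds for pair $1$. So $A$ can be chosen to depend only on $p$. ∎
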